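# Optimal precision and depth of lossy Kerr circuits for photonic quantum metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shallow circuits of beamsplitters and Kerr gates can turn coherent light into probes that approach the Heisenberg limit. Two questions about their scalability have remained open: what survives when photons leak during the gates, and how many layers are then needed. Here, we answer both up to universal constants. Consider $N$ photons on average, a Kerr strength $U$, a loss rate $\kappa\le NU$, $d$ layers, and an interferometer of transmissivity $\eta\ge1/2$. We prove that the optimal Fisher information is of order $N\min\{(NU/\kappa)^{1-3^{-d}},N,1/(1-\eta)\}$. First, we show that no choice of gates exceeds this value. Second, we give an explicit circuit that attains it with a lossy readout and a single on/off detector. Thus, with a lossless interferometer, Heisenberg scaling is reachable for every fixed $U/\kappa>0$, and $\log_3\ln N+O(1)$ layers are necessary and sufficient.

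## I. Introduction

A Mach–Zehnder interferometer (MZI) fed with $N$ uncorrelated photons has a quantum Fisher information (QFI) of at most $N$. Entangled light can raise it to order $N^2$, which is known as Heisenberg scaling [1]. Muñoz de las Heras *et al.* [2] proposed to prepare such light from coherent states with a variational circuit of tunneling and non-linear gates. Their simulations, up to $N=50$, approach the Heisenberg limit with a few layers, and a later study analyzes the interaction times [3]. Two issues limit what these results say about large $N$: i) The gates are simulated as unitaries. In Ref. [2], noise acts after the phase encoding, and gate errors are described by a fixed error per gate. In a cavity, however, $N$ photons leak at a total rate $N\kappa$ while the gate is on. ii) A numerical search over small systems cannot establish which scaling is optimal.

Related questions have been studied for spins, where the Kerr gate is called one-axis twisting [4]. Li, Castin, and Sinatra optimized the squeezing of a single twist with particle loss [5]. André and Lukin found, by truncating moment equations, that continuous two-axis twisting with loss can squeeze close to the Heisenberg limit [6]. These works anticipate the one-layer and the infinite-depth scalings found below. Without loss, a few twists suffice for strong squeezing [7]. Recently, Thurtell and Miyake obtained the exponents $17/9$ and $53/27$ for two and three lossless twists from approximate moments and numerics [8], following a pattern known in adaptive phase estimation [9]. Layered circuits with noisy gates have been optimized numerically for small ensembles [10]. To our knowledge, no earlier work determines the optimum over lossy circuits of a given depth, or proves that such circuits reach Heisenberg scaling.

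In this work, we solve this problem for the Kerr ansatz of Ref. [2]. We prove matching upper and lower bounds whose constants are independent of the photon number, the depth, and the loss. The upper bound covers arbitrary linear gates, pulse shapes, and measurements. The lower bound uses only 50:50 beamsplitters and Kerr gates, and it includes the loss in the readout. Neither proof assumes that the state remains Gaussian.

## II. The protocol

The protocol has a preparation stage and a measurement stage. We describe the two modes $a_{1,2}$ by $n_i=a_i^\dagger a_i$, $\hat N=n_1+n_2$, and

$$J_+=J_x+iJ_y=a_1^\dagger a_2,\qquad J_z=(n_1-n_2)/2 .$$

The input is the coherent state $|\alpha,\alpha\rangle$ with $|\alpha|^2=N/2$. After the preparation circuit, the light crosses the MZI $Be^{i\varphi J_z}B$, where $B=e^{-i\pi J_x/2}$ is a symmetric beamsplitter. Both arms have transmissivity $\eta$. We denote by $\mathcal F_Q$ the QFI of the output state with respect to $\varphi$.

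The output then crosses a measurement circuit and is detected. The classical Fisher information (CFI) of the outcomes satisfies $\mathcal F_C\le\mathcal F_Q$. Since equal losses commute with linear optics, $\mathcal F_Q$ does not depend on $\varphi$.

## III. Physical platform & ansatz

Each layer starts with an arbitrary passive linear gate, which we take to be instantaneous. It continues with an evolution of arbitrary duration under

$$\dot\rho=-i[H,\rho]+\kappa\sum_{i=1}^2\Big(a_i\rho a_i^\dagger-\tfrac12\{n_i,\rho\}\Big),\tag{1}$$

$$H=\frac{u(t)}2\sum_{i=1}^2n_i(n_i-1)=u(t)\Big(J_z^2+\frac{\hat N^2}{4}-\frac{\hat N}{2}\Big).$$

The control $u(t)$ is piecewise constant, with $|u(t)|\le U$. For $\kappa=0$, this family contains the Kerr ansatz of Ref. [2]. For $\kappa>0$, the relevant parameter is

$$R=NU/\kappa .$$

Our explicit circuit has $\ell\le d$ layers. Layer $k$ applies $B$ and then sets $u=U$ for a time $s_k/(NU)$, with

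$$s_k=2\sigma^{3^{\ell-k}},\qquad k=1,\dots,\ell,\tag{2}$$

where $\sigma>1$ is a free parameter. The first $B$ only changes the phase of $\alpha$ and can be omitted. We write $\Lambda_k=s_1\cdots s_k$, $\Lambda_0=1$, and $\Lambda=\Lambda_\ell$, so that

$$\Lambda^2=4^\ell\sigma^{3^\ell-1},\qquad \Lambda_k^2s_k=4^{k-\ell}\Lambda^2s_\ell .\tag{3}$$

The measurement circuit is a layered version of the echo of Refs. [11,12]. It undoes the second beamsplitter of the MZI. Then, for $k=\ell,\dots,1$, it applies $B^{-1}$ and sets $u=-U$ for a time $s_k/(NU)$, with the loss of Eq. (1) still acting. Finally, an on/off detector monitors the mode $(a_1-a_2)/\sqrt2$. We call $p(\varphi)$ its click probability.

## IV. Optimal precision and depth

Our main result is the following.

**Theorem 1.** *There are universal constants $c,C>0$ such that, for all $N\ge1$, $d\ge1$, $R\ge1$, and $1/2\le\eta\le1$, the quantity*

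$$\mathcal G=\min\Big\{R^{1-3^{-d}},\;N,\;\frac1{1-\eta}\Big\}\tag{4}$$

*has two properties.*

*(a) Every preparation circuit with at most $d$ layers has $\mathcal F_Q\le CN\mathcal G$.*

*(b) For suitable $\ell\le d$ and $\sigma$, the explicit circuit of Sec. III has $\mathcal F_C\ge cN\mathcal G$ at some operating phase.*

We prove part (a) in Appendix A and part (b) in Appendices B–D. The last two entries of Eq. (4) are the Heisenberg limit and the known bound for a lossy interferometer [13,14]. The first entry is the cost of preparing the probe in a lossy cavity.

Let us fix $U/\kappa$, take $\eta=1$, and let $N$ grow. At constant depth, the optimal QFI scales as

$$N^{2-3^{-d}}(U/\kappa)^{1-3^{-d}} .$$

The exponents for $d=1,2,3$ are $5/3$, $17/9$, and $53/27$. They coincide with those of Ref. [8], although here they are set by loss and bound every circuit in the family. Hence no constant depth gives Heisenberg scaling at fixed $U/\kappa$. At depth $d$, it is reached precisely when $U/\kappa$ is at least of order $N^{1/(3^d-1)}$.

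A very slow growth of the depth removes this restriction. If $d\ge\log_3\ln R$, then $R^{3^{-d}}\le e$, and the optimal QFI is of order

$$N^2\min\{U/\kappa,\,1\}.\tag{5}$$

Further layers can only improve the constant. Conversely, $\mathcal F_Q\ge c'N^2$ and part (a) imply $R^{3^{-d}}\le CU/(c'\kappa)$, that is, $d\ge\log_3\ln N-O(1)$.

Equation (5) also settles the role of weak non-linearities. For the photon numbers accessible to its simulations, Ref. [2] found a threshold near $U/\kappa\sim10^{-2}$ that hardly changed with $N$. Theorem 1 shows that there is no such threshold at large $N$. The gain over coherent light is governed by $NU/\kappa$, and a small $U/\kappa$ only reduces the prefactor of $N^2$.

## V. Effect of noise

The exponent in Eq. (4) has a simple heuristic origin. Layer $k$ stretches one quadrature by a factor of about $s_k$, and the next beamsplitter turns that quadrature so that it drives the next stretch. The resulting gain is $\Lambda_k^2$. Such a state tolerates the loss of a fraction $1/\Lambda_k^2$ of its photons, while the layer loses a fraction $s_k/R$. This requires $\Lambda_k^2s_k\lesssim R$, or

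$$\Lambda_k^2\lesssim R^{2/3}\big(\Lambda_{k-1}^2\big)^{1/3}.$$

Iterating gives $R^{1-3^{-d}}$. The schedule in Eq. (2) therefore applies the long gates while the state is robust and the short ones when it is fragile.

The next statement makes this picture precise. From now on, $C$ and $O(\cdot)$ refer to universal constants, independent of $\ell$ in particular, and $C$ may change from line to line.

**Proposition 2.** *Let $\epsilon>0$ be smaller than a universal constant, and assume*

$$\sigma\ge\frac1\epsilon,\qquad \Lambda^2\le\epsilon^2\min\Big\{N,\frac R{s_\ell},\frac1{1-\eta}\Big\}.\tag{6}$$

*Then, for $\delta=\Lambda\sqrt N\,\varphi\in[0,1]$,*

$$\sqrt{p(\varphi)}=\delta/2+O(\epsilon+\delta^2).\tag{7}$$

*The average of $\mathcal F_C$ over $0\le\delta\le\sqrt\epsilon$ is at least $[1-O(\sqrt\epsilon)]N\Lambda^2$.*

The protocol does not rely on runs in which no photon is lost. In the regime of Eq. (5), the first layer alone loses of order $N^{1/3}$ photons, up to logarithmic factors. Theorem 1 also remains true if every linear gate loses a fraction of at most $1-\eta$ of the light (see Appendix C).

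## VI. Conclusions & Outlook

To conclude, we have determined the precision of Kerr circuits with lossy gates at every depth, up to universal constants. Loss during the gates rules out Heisenberg scaling at constant depth and fixed $U/\kappa$. A doubly logarithmic depth restores it for arbitrarily weak non-linearities, provided that $1-\eta=O(1/N)$, a condition that any probe requires.

The result has a definite scope. We have not optimized the constants, and the value of $c$ given by our proof is small, so Theorem 1 is a scaling law and not a design for tens of photons. It concerns local estimation. The readout needs both signs of the Kerr coefficient, although the preparation needs only one. Finding the sharp prefactor, and treating dephasing, unequal losses, and the emitters ansatz of Ref. [2], are natural next steps.

## Appendix A: Upper Bound on the QFI

In this Appendix we prove Theorem 1(a). We track the Wigner–Yanase skew information [15], normalized as

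$$I(\rho,A)=2\|[\sqrt\rho,A]\|_2^2 ,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For Hermitian $A$, we use two standard facts.

1. The QFI for the generator $A$ lies between $I$ and $2I$, as one sees by expanding both in the eigenbasis of $\rho$. Moreover, $I\le4\langle A^2\rangle$, and $I=4\,\mathrm{Var}A$ for pure states.
2. For any Hermitian $A_E$ on a second system, $I(\mathrm{Tr}_E\rho,A)\le I(\rho,A+A_E)$. This is the infinitesimal form of the monotonicity of $\mathrm{Tr}\sqrt\rho\sqrt{\rho'}$ under partial traces [16].

For a unit vector $v$, let $I_v=I(\rho,v\cdot\mathbf J)$. This is a non-negative quadratic form in $v$. Its trace $I_x+I_y+I_z$ bounds every $I_v$ and is invariant under passive linear gates.

We first project the input onto at most $M=\lfloor2N\rfloor$ photons, normalize it, and set $L=M+1$. The dynamics is then finite dimensional. The truncation is removed at the end.

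### 1. Loss

Let a state with mean photon number $\bar n$ suffer a loss of transmissivity $\gamma$. We claim that its new skew information $I_v'$ obeys

$$\frac1{I_v'}\ge\frac1{I_v}+\frac{1-\gamma}{\gamma\bar n}.\tag{A1}$$

The argument adapts the purification method of Ref. [13] and the proof of the quantum Stam inequality [17].

Write $v\cdot\mathbf J=a^\dagger\tau a$, where the $2\times2$ matrix $\tau$ satisfies $\tau^2=1/4$. The loss is a beamsplitter with two vacuum modes $e$. We apply fact 2 with $A_E=(1-\lambda)e^\dagger\tau e$, for real $\lambda$. Before the beamsplitter, the joint generator reads

$$[1-\lambda(1-\gamma)]\,a^\dagger\tau a+\lambda\sqrt{\gamma(1-\gamma)}\,(a^\dagger\tau e+e^\dagger\tau a)+(1-\lambda\gamma)\,e^\dagger\tau e .$$

Take its commutator with $\sqrt\rho\otimes|0\rangle\langle0|$. The last term contributes nothing. The other contributions are mutually orthogonal, because they occupy different photon-number blocks of the environment. Using $\langle a^\dagger\tau^2a\rangle=\bar n/4$, we obtain

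$$I_v'\le[1-\lambda(1-\gamma)]^2I_v+\lambda^2\gamma(1-\gamma)\bar n .$$

Minimizing over $\lambda$ gives Eq. (A1).

### 2. Kerr evolution

A lossless Kerr step of duration $h$ leaves $J_z$ unchanged and maps $J_+$ to $J_+e^{ihu(2J_z+1)}$. We have $I(\rho,J_+)=I_x+I_y$ and $\|J_+\|\le L/2$. Also, $\|[\sqrt\rho,e^{iA}]\|_2\le\|[\sqrt\rho,A]\|_2$ for Hermitian $A$. The product rule for commutators then gives

$$I_z'=I_z,\qquad\sqrt{I_x'+I_y'}\le\sqrt{I_x+I_y}+LUh\sqrt{I_z}.\tag{A2}$$

### 3. Recursion over the layers

Define $x=(I_x+I_y)/L$, $z=I_z/L$, $T=x+z$, and $r=LU/\kappa$. Note that $2R\le r\le3R$.

We alternate Kerr steps with loss steps of transmissivity $\gamma=e^{-\kappa h}$, and use $\bar n\le L$ and $I_x^2+I_y^2\ge(I_x+I_y)^2/2$. Equations (A1) and (A2) bound the increments of $x$ and $z$ up to uniform $O(h^2)$ terms. As $h\to0$, the Trotter formula and the continuity of $I$ give

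$$\dot x\le2r\sqrt{xz}-x^2/2,\qquad\dot z\le-z^2 .\tag{A3}$$

Here time is measured in units of $1/\kappa$, and the inequalities hold in integrated form on every time interval.

The truncated input has $I_y=I_z=\bar n\le N$. It also has $I_x=\mathrm{Var}\hat N\le2N$, since the truncation keeps at least half of the probability. Thus $T_0\le2$.

Adding the two inequalities in Eq. (A3) gives $\dot T\le rT-T^2/3$. Linear gates preserve $T$, so $T\le3r$ at all times and for any depth.

Let $T_k$ be the value of $T$ after layer $k$. During that layer, $z\le T_{k-1}$. Therefore $x$ cannot increase while it exceeds $(4r)^{2/3}T_{k-1}^{1/3}$. It starts below this value, because $T_{k-1}\le(3r)^{2/3}T_{k-1}^{1/3}$. Hence

$$T_k\le(3^{2/3}+4^{2/3})\,r^{2/3}T_{k-1}^{1/3}\le(10r)^{2/3}T_{k-1}^{1/3},$$

and iteration yields $T_d\le(10r)^{1-3^{-d}}2^{3^{-d}}\le30R^{1-3^{-d}}$.

We may place the loss of the MZI before its first beamsplitter, so that the phase generator is $B^\dagger J_zB=J_y$. By Eq. (A1), this loss does not increase $I_y$ and leaves $I_y\le N/(1-\eta)$. Together with $I_y\le M^2$ and $I_y\le LT_d$, this gives $I_y\le90N\mathcal G$.

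### 4. Removing the truncation

Let $\rho$ and $\tilde\rho$ be the states obtained from the full and the truncated input, and let $X=\sqrt\rho-\sqrt{\tilde\rho}$. By the Chernoff bound, the discarded Poisson weight is at most $e^{-N/3}$. The Powers–Størmer inequality [18] and the contractivity of the trace norm give

$$\|X\|_2^2\le\|\rho-\tilde\rho\|_1\le2e^{-N/6}.$$

The moments of $\hat N$ never increase, so $\|J_y^2X\|_2\le CN^2$. Consequently,

$$\|[X,J_y]\|_2^2\le4\|J_yX\|_2^2\le4\|X\|_2\|J_y^2X\|_2\le CN^2e^{-N/12}\le CN .$$

The triangle inequality gives $I(\rho,J_y)\le CN\mathcal G$, and fact 1 completes the proof. ∎

## Appendix B: Moments of the Twisted States

Here we collect two estimates for lossless twisting. Consider $n$ qubits, and let $\mathbf J^A$ be the collective spin of a subset $A$. The operator $K_A=|A|/2-J_x^A$ counts the qubits of $A$ in the state $|-\rangle$. We write $K$ when $A$ is the whole set. For a unit vector $\psi$, let

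$$\mu=\mu(\psi)=\|(K+2)\psi\|\ge2 .$$

**Lemma 3.** *If $J$ and $J'$ are $y$ or $z$ components of the spins of any two subsets, then $\|J\psi\|\le\sqrt{n\mu}$ and $\|JJ'\psi\|\le n\mu$.*

*Proof.* Write $J=(b+b^\dagger)/2$, where $b$ is a ladder operator for $J_x^A$ that lowers $K$ by one. The total spin of $A$ is at most $|A|/2$, so

$$b^\dagger b\le K_A(|A|-K_A+1)\le nK,\qquad bb^\dagger\le(|A|-K_A)(K_A+1)\le n(K+1).$$

Hence $\|J\chi\|\le\sqrt n\|(K+1)^{1/2}\chi\|$ for every vector $\chi$, which proves the first bound. Moving $(K+1)^{1/2}$ through the ladder operators of $J'$ gives $\|(K+1)^{1/2}J'\psi\|\le\sqrt n\|(K+2)\psi\|$. Taking $\chi=J'\psi$ proves the second. ∎

**Lemma 4.** *Let $A'\subseteq A$, $V=e^{-i\theta(J_z^A)^2}$, and $t=n\theta\ge0$. Then*

$$\mu(V\psi)\le(t+2)^2\mu,\tag{B1}$$

$$\big\|\big(V^\dagger J_y^{A'}V-e^{i\theta}\theta|A'|J_z^A\big)\psi\big\|\le\sqrt{n\mu}+(t+2)^2\mu .\tag{B2}$$

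*Proof.* Set $\Phi=2\theta J_z^A$. From $V^\dagger J_\pm^{A'}V=e^{i\theta}J_\pm^{A'}e^{\pm i\Phi}$ we obtain

$$V^\dagger J_x^{A'}V=e^{i\theta}\big(J_x^{A'}\cos\Phi-J_y^{A'}\sin\Phi\big),$$

$$V^\dagger J_y^{A'}V=e^{i\theta}\big(J_y^{A'}\cos\Phi+J_x^{A'}\sin\Phi\big).$$

The commutators of $J_x^{A'}$ and $J_y^{A'}$ with $\Phi$ have norm at most $t$. The same therefore holds for their commutators with $\sin\Phi$ and $\cos\Phi$. Moreover, $\|\Phi\|\le t$, and Lemma 3 gives $(n/4)\|\Phi^2\psi\|\le t^2\mu$.

Taking $A'=A$, we have

$$V^\dagger KV-K=J_x^A(1-e^{i\theta}\cos\Phi)+e^{i\theta}J_y^A\sin\Phi .$$

Applied to $\psi$, the first term has norm at most $t/2+t^2\mu$. The second has norm at most $t+\|\Phi J_y^A\psi\|\le t+2t\mu$. Since $\mu\ge2$, this proves Eq. (B1).

Up to the phase $e^{i\theta}$, the operator in Eq. (B2) equals

$$J_y^{A'}\cos\Phi+\frac{|A'|}2(\sin\Phi-\Phi)-K_{A'}\sin\Phi .$$

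Applied to $\psi$, these terms have norms at most $\sqrt{n\mu}+t$, $t^2\mu$, and $t+t\mu$, respectively. For the middle one we used $|\sin y-y|\le y^2/2$. Their sum proves Eq. (B2). ∎

## Appendix C: The Lossy Echo

In this Appendix we prove Proposition 2. The idea is to compare each lossy run with a perfectly reversible evolution that depends on which photons were lost.

### 1. Loss records

The dynamics is covariant under a common phase shift of the modes, and the detector commutes with $\hat N$. We may thus replace the input by the Poisson mixture of its $n$-photon components. The $n$-photon sector is the symmetric subspace of $n$ qubits, and the input in it is $\psi_0=|+\rangle^{\otimes n}$.

In this sector, $\sum_ia_i\rho a_i^\dagger=n\,\mathrm{Tr}_1\rho$, where the trace is over one qubit. Equation (1) therefore removes each qubit independently at rate $\kappa$. The MZI removes each one with probability $1-\eta$, which we place just before the phase shift.

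For a fixed record of loss times, we keep all $n$ qubits, and the evolution is unitary. During a Kerr gate, the set $A(t)$ of survivors evolves with $\pm U(J_z^{A(t)})^2$, up to a global phase. The beamsplitters can be applied to all qubits, since the lost ones are never measured.

We denote the survivors at the start of Kerr gate $k$ by $A_k$, those at the phase shift by $A_{\ell+1}$, and those at the detector by $A_f$. The set $A_1$ contains all $n$ qubits. Then

$$p(\varphi)=\mathbb E\,\|\Pi\,Q\,e^{i\varphi G}P\psi_0\|^2,\qquad G=J_z^{A_{\ell+1}} .$$

The unitaries $P$ and $Q$ describe the evolution before and after the phase shift. The projector $\Pi$ selects the states in which some qubit of $A_f$ is in $|-\rangle$. The average runs over $n$ and the record.

By Chebyshev's inequality, the values with $|n-N|>\sqrt N/\epsilon$ contribute at most $\epsilon^2$ to $p$. We fix any other $n$. Equation (6) gives $|n/N-1|\le1/\Lambda$, while $\Lambda\ge2^\ell/\epsilon$. Consequently,

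$$(n/N)^{\ell+1}=1+O(\epsilon),\qquad\sum_k\frac1{s_k}\le\epsilon,\qquad\sum_k\Lambda_k\le2\epsilon\sqrt N .\tag{C1}$$

With $\theta_k=s_k/N$, we define the reference evolution

$$V_k=e^{-i\theta_k(J_z^{A_k})^2},\qquad\mathcal V_k=BV_k\cdots BV_1,\qquad\mathcal V_0=1,\qquad\mathcal V=\mathcal V_\ell .$$

Let $w=(2/\sqrt n)J_z\psi_0$ be the symmetric state with one qubit in $|-\rangle$. Since $B$ commutes with $K$, Eqs. (B1) and (C1) give, for every record,

$$\mu(\mathcal V_k\xi)\le3\prod_{j\le k}(n\theta_j+2)^2\le C\Lambda_k^2,\qquad\xi\in\{\psi_0,w\}.\tag{C2}$$

### 2. Amplification of the signal

Let $\zeta_k=\mathcal V_k^\dagger J_z^{A_{k+1}}\mathcal V_k\psi_0$, so that $\zeta_0=(\sqrt n/2)w$. Using $B^\dagger J_z^AB=J_y^A$ and Eqs. (B2) and (C2), we find

$$\zeta_k=e^{i\theta_k}\theta_k|A_{k+1}|\,\zeta_{k-1}+e_k,\qquad\|e_k\|\le C\big(\sqrt N\Lambda_{k-1}+\Lambda_k^2\big).$$

The later layers multiply $e_k$ by at most $C\Lambda/\Lambda_k$. By Eq. (C1), the accumulated error in $\zeta_\ell$ is at most

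$$C\Lambda\sqrt N\sum_k\Big(\frac1{s_k}+\frac{\Lambda_k}{\sqrt N}\Big)\le C\epsilon\Lambda\sqrt N .$$

Lemma 3 and Eq. (C2) also give

$$\|(e^{i\varphi G}-1-i\varphi G)\mathcal V\psi_0\|\le\tfrac12\varphi^2\|G^2\mathcal V\psi_0\|\le C\delta^2 .$$

Therefore, for every record,

$$e^{i\varphi G}\mathcal V\psi_0=\mathcal V(\psi_0+\beta w)+O(\epsilon+\delta^2),\tag{C3}$$

where the scalar $\beta$ satisfies

$$|\beta|=\frac\delta2\Big(\frac nN\Big)^{\ell+1/2}\prod_{k=1}^\ell\frac{|A_{k+1}|}n\le C .$$

### 3. Error due to the lost photons

Write $\|\chi\|_{\mathbb E}=(\mathbb E\|\chi\|^2)^{1/2}$ for the norm averaged over records at fixed $n$. We show that, for $\xi\in\{\psi_0,w\}$,

$$\|(P-\mathcal V)\xi\|_{\mathbb E}\le C\epsilon,\qquad\|(Q\mathcal V-1)\xi\|_{\mathbb E}\le C\epsilon .\tag{C4}$$

Let $P_k$ be the actual unitary of Kerr gate $k$, and $Q_k$ that of its reversed counterpart. Telescoping the products bounds the two left-hand sides by

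$$\sum_k\|(P_k-V_k)\mathcal V_{k-1}\xi\|_{\mathbb E}\qquad\text{and}\qquad\sum_k\|(Q_kV_k-1)\mathcal V_{k-1}\xi\|_{\mathbb E}.$$

All the Kerr Hamiltonians are diagonal in the $z$ basis. Hence the $k$th term of either sum is at most

$$\theta_k\sup_t\|\Delta(t)\mathcal V_{k-1}\xi\|_{\mathbb E},\qquad\Delta(t)=(J_z^{A_k})^2-(J_z^{A(t)})^2,$$

where $t$ runs over the corresponding gate.

The key point is that $\Delta(t)$ involves only the losses that occur after gate $k$ has started. Condition on the record up to that moment, which fixes $A_k$ and $\mathcal V_{k-1}\xi$. Each element of $A_k$ then belongs to $D=A_k\setminus A(t)$ independently, with a probability

$$q\le q_k:=\frac2R\sum_{j\ge k}s_j+1-\eta\le\frac{4s_k}R+1-\eta .$$

Equations (3) and (6), together with $\Lambda_k\le2^{k-\ell}\Lambda$, imply

$$\Lambda_k^2q_k\le5\cdot4^{k-\ell}\epsilon^2 .\tag{C5}$$

Fix a configuration in the $z$ basis, and let $m$ be its value of $J_z^{A_k}$. Then $J_z^D=qm+Y$, where $Y$ is a sum of independent centered variables with

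$$\mathbb EY^2\le qn/4,\qquad\mathbb EY^4\le(qn+3q^2n^2)/16 .$$

Since $\Delta=J_z^D(2m-J_z^D)$, we have $|\Delta|\le2qm^2+2|m||Y|+Y^2$. We average over $D$ and over the configurations, bounding the moments of $m$ with Lemma 3 and Eq. (C2). This gives

$$\theta_k\|\Delta(t)\mathcal V_{k-1}\xi\|_{\mathbb E}\le Cs_k\big(q_k\Lambda_{k-1}^2+\sqrt{q_k}\,\Lambda_{k-1}\big)\le C\,2^{k-\ell}\epsilon ,$$

where the last step uses Eq. (C5). The geometric sum over $k$ proves Eq. (C4).

### 4. Click probability

Combining Eqs. (C3) and (C4), we obtain

$$\|Qe^{i\varphi G}P\psi_0-\psi_0-\beta w\|_{\mathbb E}\le C(\epsilon+\delta^2).$$

Now $\Pi\psi_0=0$ and $\|\Pi w\|^2=|A_f|/n$. Every $A_k$ contains $A_f$, so the factor

$$f=\Big(\frac{|A_f|}n\Big)^{1/2}\prod_{k=1}^\ell\frac{|A_{k+1}|}n$$

lies between $1-(\ell+1)(1-|A_f|/n)$ and $1$. The total loss probability is at most $q_1$, and Eq. (C5) gives $(\ell+1)q_1\le10\epsilon^2$. Thus $(\mathbb Ef^2)^{1/2}=1-O(\epsilon^2)$, and

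$$\|\beta\,\Pi w\|_{\mathbb E}=\delta/2+O(\epsilon).$$

Averaging over $n$ proves Eq. (7).

Finally, an on/off detector has

$$\mathcal F_C=\frac{(\partial_\varphi p)^2}{p(1-p)}\ge4\big(\partial_\varphi\sqrt p\big)^2 .$$

Let $\varphi_*=\sqrt\epsilon/(\Lambda\sqrt N)$. By the Cauchy–Schwarz inequality and Eq. (7),

$$\frac1{\varphi_*}\int_0^{\varphi_*}\mathcal F_C\,d\varphi\ge\frac{4\big[\sqrt{p(\varphi_*)}-\sqrt{p(0)}\big]^2}{\varphi_*^2}=[1-O(\sqrt\epsilon)]N\Lambda^2 .\qquad∎$$

Suppose that each linear gate also loses a fraction of at most $1-\eta$. Then the term $1-\eta$ in $q_k$ is multiplied by at most $2(\ell-k)+3$. The geometric factor in Eq. (C5) absorbs this change, and only the constants are affected. The upper bound also persists, since loss cannot increase any $I_v$.

## Appendix D: Choice of the Parameters

It remains to deduce Theorem 1(b). Fix a universal $\epsilon$ so small that Proposition 2 gives an average CFI of at least $N\Lambda^2/2$. Set $\Gamma=\epsilon^6\mathcal G/4$.

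If $\Gamma<4\epsilon^{-2}$, then $\mathcal G$ is bounded by a constant and we take $\ell=0$. In this case $p=1-e^{-\eta N\sin^2(\varphi/2)}$, and $\mathcal F_C\to\eta N\ge N/2$ as $\varphi\to0$. This suffices.

Otherwise, let $\ell\ge1$ be the largest integer not exceeding $d$ such that

$$4^\ell\epsilon^{-(3^\ell-1)}\le\Gamma .$$

Choose $\sigma\ge1/\epsilon$ so that $\Lambda^2=4^\ell\sigma^{3^\ell-1}=\Gamma$. By the definition of $\mathcal G$, the only condition in Eq. (6) left to check is $2\sigma\Gamma\le\epsilon^2R$. There are two cases.

1. If $\ell=d$, then $\sigma^{3^d-1}\le\Gamma\le R^{1-3^{-d}}$. Hence $\sigma\le R^{3^{-d}}$ and $2\sigma\Gamma\le\epsilon^6R/2$.
2. If $\ell<d$, maximality gives $\sigma^{3^\ell-1}<4\epsilon^{-(3^{\ell+1}-1)}$. Since $3^\ell-1\ge2$ and $3^{\ell+1}-1\le4(3^\ell-1)$, we get $\sigma\le2\epsilon^{-4}$. Hence $2\sigma\Gamma\le\epsilon^2\mathcal G\le\epsilon^2R$.

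Proposition 2 now provides an operating phase with $\mathcal F_C\ge N\Gamma/2=\epsilon^6N\mathcal G/8$. ∎
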